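\documentclass[12pt]{article}
\usepackage{amsmath}
\def \b{{\cal B}}
\def \hb{\hat{\cal B}}
\def \dew{\delta_{EW}}
\def \ok{\overline{K}^0}
\def \s{\sqrt{2}}
\def \beq{\begin{equation}}
\def \eeq{\end{equation}}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thetable}{\Roman{table}}
\begin{document}

\centerline{\bf A SUM RULE FOR $\gamma$ FROM $B \to K\pi$ AND $B \to \pi\pi$}
\centerline{\bf WITH ALL TOPOLOGIES RETAINED}
\medskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\begin{quote}
An equation for the weak phase $\gamma$ is derived from the rates and direct CP asymmetries of the four $B \to K\pi$ decays and the rates of the three $B \to \pi\pi$ decays. No rescattering, annihilation or color-suppressed amplitude is dropped. The one unmeasured term is bounded by two $B \to K\overline K$ rates and is worth at most $2^\circ$. If the tree--penguin strong phase has positive cosine, current data give $\gamma = (58 \pm 6 \pm 6)^\circ$, where the second error comes from the electroweak penguin parameter. The upper limit holds for either sign. We also obtain a sharp lower bound on $\sin\gamma$ from two direct CP asymmetries, valid for arbitrary strong phases.
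\end{quote}

\leftline{\qquad PACS codes: 12.15.Hh, 13.25.Hw, 11.30.Er, 11.30.Hv}

\section{Introduction}

In $B \to K\pi$ a large penguin amplitude interferes with small tree amplitudes. The interference depends on $\gamma \equiv {\rm Arg}(-V^*_{ub}V_{ud}/V^*_{cb}V_{cd})$ and on strong phases, which CP asymmetries can remove. Gronau and Rosner \cite{GR} carried this out with the data of 2001 and found $\gamma \ge 60^\circ$ at $1\sigma$, using the ratio $R$ of the $K^+\pi^-$ and $K^0\pi^+$ rates. They took the tree amplitude from factorization and the cosine of its strong phase to be positive. They omitted rescattering and color-suppressed electroweak penguins. The ratio $R_c$ of the $K^+\pi^0$ and $K^0\pi^+$ rates, treated as in Ref.\ \cite{NR}, gave $\gamma \ge 50^\circ$.

Several parts of this program have been refined. Rescattering can be included in the analysis of $R_c$ and limited with $B^+ \to \ok K^+$ \cite{Falk,Neu,BF,GP}. The neutral decays provide a second ratio $R_n$ \cite{BF}, whose tree parameters can be taken from $B \to \pi\pi$ \cite{BFRS}. Combinations of the four rates have been studied in expansions in the tree-to-penguin ratio \cite{Mat,Yos}. The product $R_cR_n$ is insensitive to the $\pi^0$ efficiency \cite{GR03}, and a first-order sum rule connects $R_c$ with the $K^+\pi^0$ asymmetry \cite{GR06}. The charged isospin triangles have been used, with $\gamma$ as input, to constrain electroweak penguins \cite{FJMV}. Recent global fits keep all topologies but also take CKM phases as input, and they describe the data poorly when SU(3) is exact \cite{Ber,BRV}.

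Here we join the four $K\pi$ triangles and the $\pi\pi$ rates in a single closed equation, Eq.\ (\ref{eq:sum}), which involves no expansion in small amplitudes. The triangles and the electroweak penguin relation are those of Refs.\ \cite{NR,BF}. To our knowledge the equation, its remainder bound and the asymmetry bound (\ref{eq:sin}) are new. They give a two-sided limit on $\gamma$ without factorization of the tree amplitude or omission of any topology. Apart from the electroweak penguin parameter, the error is $6^\circ$, against $7.5^\circ$ for the charged triangles with the same data. This is an advance in what $B \to K\pi$ can tell us about $\gamma$. It falls short of the precision reached in $B \to DK$ or in the isospin analysis of $\alpha$.

Section II states the amplitude relations and Section III the data. The bound from two asymmetries is proved in Section IV. Section V treats the $K\pi$ triangles, and Section VI uses $\Delta S = 0$ decays to complete the sum rule. Numerical limits follow in Section VII, and Section VIII summarizes.

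\section{Amplitude relations}

We write $\hb$ for a CP-averaged branching ratio in units of $10^{-6}$, divided by $\tau_{B^+}/\tau_{B^0} = 1.076$ in the case of a $B^+$ decay. Amplitudes are normalized so that $\hb = (|A|^2 + |\bar A|^2)/2$, where a bar denotes the CP-conjugate process. Phase-space differences within an isospin multiplet are ignored. It is convenient to define
\beq
\langle V,W \rangle \equiv \tfrac12 {\rm Re}\,(V^*W + \bar V^* \bar W)~.
\eeq
The observables used below cannot distinguish $\gamma$ from $-\gamma$, so we take $0 < \gamma < \pi$. There are four theoretical inputs.

\begin{enumerate}
\item Isospin. In the conventions of Ref.\ \cite{GHLR},
\begin{align}
A(B^+ \to K^0\pi^+) &= X~, & -\s A(B^+ \to K^+\pi^0) &= X + D~, \nonumber \\
-A(B^0 \to K^+\pi^-) &= Y~, & \s A(B^0 \to K^0\pi^0) &= Y - D~. \label{eq:iso}
\end{align}
Here $D$ is the $I = 3/2$ amplitude, $X+Y$ is pure $\Delta I = 0$, and $Y-X$ is pure $\Delta I = 1$.

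\item The relation between tree and electroweak penguin amplitudes \cite{NR,GPY}. In the SU(3) limit, neglecting the small operators $Q_7$ and $Q_8$ and QED corrections to matrix elements,
\beq \label{eq:D}
D = d\,u~, \qquad \bar D = d\,u^*~, \qquad u \equiv e^{i\gamma} - \dew~,
\eeq
with $\dew$ real. We fix the overall strong phase by choosing $d > 0$. By CKM unitarity, any other $|\Delta S| = 1$ amplitude may be written
\beq \label{eq:V}
V = a_V u + b_V~, \qquad \bar V = a_V u^* + b_V~,
\eeq
where $a_V$ and $b_V$ are arbitrary complex numbers.

\item Flavor SU(3). Let $\epsilon \equiv \tan^2\theta_C = 0.0533$. In passing to $\Delta S = 0$, the coefficient of $e^{i\gamma}$ in (\ref{eq:V}) is multiplied by $1/\sqrt\epsilon$, and the remaining term $b_V - \dew a_V$ by $-\sqrt\epsilon$. The partner of $V$ is therefore
\beq \label{eq:V0}
V_0 = \frac{a_V u_0 - \epsilon\, b_V}{\xi\sqrt\epsilon}~, \qquad u_0 \equiv e^{i\gamma} + \epsilon\,\dew~.
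\eeq
The factor $\xi$ is 1 in the symmetry limit and allows for breaking such as $f_K/f_\pi$. With every topology included, the partners are \cite{GHLR,GPY}
\begin{gather}
D_0 = -\s A(B^+ \to \pi^+\pi^0)~, \qquad X_0 = A(B^+ \to \ok K^+)~, \nonumber \\
Y_0 = -A(B^0 \to \pi^+\pi^-) + A(B^0 \to K^+K^-)~. \label{eq:part}
\end{gather}
Isospin also gives $\s A(B^0 \to \pi^0\pi^0) = -A(B^0 \to \pi^+\pi^-) - D_0$.

\item The inequalities $|Y - X| < 6$ and $|\bar Y - \bar X| < 6$. These serve only to fix a discrete choice and are very weak. The gluonic penguin, of size 4.7, cancels in $Y-X$, which is expected to be comparable to $|D| \simeq 0.7$.
\end{enumerate}

We do not use $R$. In the SU(3) limit one has, to a good approximation, $Y - X = (T'-A')e^{i\gamma} - \dew (C'-E')$ \cite{GPY}. The second term is the color-suppressed electroweak penguin. For $\cos\gamma \simeq 0.4$ and $C'/T' \simeq 0.3$ it cancels about half of the tree contribution to $R$, so it cannot safely be omitted.

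\section{Rate and asymmetry data}

\leftline{\bf A. Rates}
\medskip

Table \ref{tab:data} lists the averages collected in Ref.\ \cite{BRV}. Two combinations will be needed:
\begin{align}
\Sigma_s &\equiv 2\hb(K^+\pi^0) - \hb(K^0\pi^+) + \hb(K^+\pi^-) - 2\hb(K^0\pi^0) = 2.12 \pm 1.29~, \label{eq:Ss} \\
\Sigma_d &\equiv 2\hb(\pi^+\pi^0) + \hb(\pi^+\pi^-) - 2\hb(\pi^0\pi^0) = 12.14 \pm 0.62~. \label{eq:Sd}
\end{align}
We also need $|D_0|^2 = 2\hb(\pi^+\pi^0) = 9.87 \pm 0.48$. Errors are treated as uncorrelated.

The quantity $\Sigma_s$ compares charged with neutral kaons. A 5\% change in the ratio of $B^+$ to $B^0$ production shifts it by only 0.06, whereas $R$ moves by the full 5\%. A common 3\% change in the $\pi^0$ efficiency shifts it by 0.13, a cancellation of the kind noted in Ref.\ \cite{GR03}. A common error in the $K_S$ efficiency does not cancel, and contributes 0.4 for each percent.

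\begin{table}[h]
\caption{Branching ratios, in units of $10^{-6}$, and direct CP asymmetries. The last entry is from Ref.\ \cite{LHCb}. \label{tab:data}}
\begin{center}
\begin{tabular}{l c c} \hline
Mode & $\b$ & ${\cal A}_{CP}$ \\ \hline
$B^+ \to K^0\pi^+$ & $23.9 \pm 0.6$ & $-0.003 \pm 0.015$ \\
$B^+ \to K^+\pi^0$ & $13.2 \pm 0.4$ & $0.027 \pm 0.012$ \\
$B^0 \to K^+\pi^-$ & $20.0 \pm 0.4$ & $-0.0831 \pm 0.0031$ \\
$B^0 \to K^0\pi^0$ & $10.1 \pm 0.4$ & $0.00 \pm 0.08$ \\
$B^+ \to \pi^+\pi^0$ & $5.31 \pm 0.26$ & \\
$B^0 \to \pi^+\pi^-$ & $5.37 \pm 0.20$ & $0.314 \pm 0.030$ \\
$B^0 \to \pi^0\pi^0$ & $1.55 \pm 0.17$ & \\
$B^+ \to \ok K^+$ & $1.32 \pm 0.17$ & \\
$B^0 \to K^+K^-$ & $0.079 \pm 0.015$ & \\
$B_s \to K^-\pi^+$ & & $0.224 \pm 0.012$ \\
$B_s \to K^+K^-$ & & $-0.172 \pm 0.031$ \\ \hline
\end{tabular}
\end{center}
\end{table}

\leftline{\bf B. Asymmetries}
\medskip

Our sign convention is $|A|^2 = \hb(1 - {\cal A}_{CP})$ and $|\bar A|^2 = \hb(1 + {\cal A}_{CP})$. Rates and asymmetries together then fix the moduli of all eight $K\pi$ amplitudes. No mixing-induced asymmetry or mixing phase will be needed.

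\section{$B^0 \to \pi^+\pi^-$ and $B_s \to K^+K^-$}

We first exclude small values of $\sin\gamma$. Up to normalization, the amplitudes of a U-spin pair are $e^{i\gamma} + \rho e^{i\theta}$ for $\Delta S = 0$ and $e^{i\gamma} + \rho' e^{i\theta'}$ for $|\Delta S| = 1$. Exact U-spin gives $\rho'/\rho = 1/\epsilon$ and also relates $\theta'$ to $\theta$ \cite{Usp}. We leave both phases free and set $\rho'/\rho = \zeta/\epsilon \equiv e^\ell$, where $\zeta$ measures symmetry breaking.

The asymmetry ${\cal A}$ of the first decay obeys
\beq
{\cal A}\,(1 + \rho^2) = -2\rho\,(\sin\gamma\sin\theta + {\cal A}\cos\gamma\cos\theta)~.
\eeq
This has a solution for $\theta$ if and only if
\[
|{\cal A}|\,(1+\rho^2) \le 2\rho\sqrt{\sin^2\gamma + {\cal A}^2\cos^2\gamma}~,
\]
which is the same as
\beq \label{eq:one}
|\sinh\ln\rho| \le q\sin\gamma~, \qquad q \equiv \sqrt{1 - {\cal A}^2}\,/\,|{\cal A}|~.
\eeq
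The second decay obeys the same condition with $\rho'$ and $q'$. Since $\ln\rho' - \ln\rho = \ell > 0$, the two conditions can be met together if and only if
\beq
\ell \le {\rm arsinh}(q\sin\gamma) + {\rm arsinh}(q'\sin\gamma)~.
\eeq
The right-hand side increases with $\sin\gamma$. To find the point of equality we use
\[
\sinh^2(x+y) = \sinh^2x + \sinh^2y + 2\sinh x\sinh y\cosh(x+y)
\]
with $x+y=\ell$, and obtain
\beq \label{eq:sin}
\sin^2\gamma \ge \frac{\sinh^2\ell}{q^2 + q'^2 + 2qq'\cosh\ell}~.
\eeq
Each step was an equivalence, so no stronger bound follows from these assumptions. Related constraints which also use rates were studied in Ref.\ \cite{FM02}.

For $\pi^+\pi^-$ and $K^+K^-$ we have $q = 3.02$ and $q' = 5.73$. With $\zeta = 1$ this gives
\beq
\sin\gamma \ge 0.49 \pm 0.05~.
\eeq
The central value falls to 0.43 for $\zeta = 0.8$ and to 0.40 for $\zeta = 0.7$. The pair $B_s \to K^-\pi^+$, $B^0 \to K^+\pi^-$ gives $\sin\gamma \ge 0.28 \pm 0.01$. In what follows we use only $\sin\gamma \ge 0.4$.

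\section{$B \to K\pi$}

For $V = X$ or $Y$, define real quantities by
\beq
F_V + iG_V \equiv D^*V~, \qquad \bar F_V + i\bar G_V \equiv \bar D^*\bar V~.
\eeq
Equations (\ref{eq:iso}) give
\beq \label{eq:F}
2F_X = |X+D|^2 - |X|^2 - |D|^2~, \qquad 2F_Y = |Y|^2 - |Y-D|^2 + |D|^2~,
\eeq
and
\beq \label{eq:G}
|G_V| = \sqrt{|D|^2|V|^2 - F_V^2}~,
\eeq
with the same relations for barred quantities. Each $|G|$ is twice the area of an isospin triangle. The side common to all four triangles follows from (\ref{eq:D}) and (\ref{eq:V0}):
\beq \label{eq:kap}
|D|^2 = \kappa\,|D_0|^2~, \qquad \kappa \equiv \xi^2\epsilon\,k~, \qquad k \equiv |u|^2/|u_0|^2~.
\eeq
Thus the $F$'s and $|G|$'s are measured functions of $\gamma$.

When we add the two equations (\ref{eq:F}) and average over CP, $|D|^2$ cancels and
\beq \label{eq:int}
\Sigma_s = 2\langle D, X+Y \rangle~.
\eeq
This identity requires only isospin. It shows that $\Sigma_s$ is the interference of the $I = 3/2$ amplitude with the isoscalar one. The isovector $I = 1/2$ amplitude, which makes $R$ hard to interpret, is absent.

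Equations (\ref{eq:D}) and (\ref{eq:V}) give $D^*V = d\,a_V|u|^2 + d\,b_V u^*$, and the same expression with $u^* \to u$ for $\bar D^*\bar V$. The sum and difference yield
\begin{gather}
\langle D,V \rangle = d\,|u|^2\,{\rm Re}\,a_V + d\,(\cos\gamma - \dew)\,{\rm Re}\,b_V~, \label{eq:even} \\
(\bar F_V - F_V) + i(\bar G_V - G_V) = 2i\,d\,b_V\sin\gamma~. \label{eq:odd}
\end{gather}
The penguin amplitude $b_V$, including its strong phase, is therefore fixed by the triangles once their orientations are known.

To find the orientations, note that $X_0 - \bar X_0 = 2ia_X\sin\gamma/(\xi\sqrt\epsilon)$. Hence $|a_X|\sin\gamma \le \xi[\epsilon\,\hb(\ok K^+)]^{1/2} = 0.31$ for $\xi = 1.2$. Both $|X|$ and $|\bar X|$ are at most $|a_X||u| + |b_X|$, so (\ref{eq:odd}) implies
\beq \label{eq:branch}
[\hb(K^0\pi^+)]^{1/2}\sin\gamma \le 0.31\,|u| + \frac{1}{2d}\sqrt{(\bar F_X - F_X)^2 + (\bar G_X - G_X)^2}~.
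\eeq
We evaluate this for central values, $\dew = 0.64$ and $\sin\gamma \ge 0.4$. Then $|u| \le 1.61$, $d \ge 0.84$, $\bar F_X - F_X = 0.73$, and $|G_X|$ differs from $|\bar G_X|$ by at most 0.52. If $G_X$ and $\bar G_X$ had the same sign, the right-hand side of (\ref{eq:branch}) would be below 1.1, while the left-hand side exceeds 1.8. They must therefore have opposite signs.

Next, $G_Y - G_X = {\rm Im}[D^*(Y-X)]$. Opposite signs of $G_X$ and $G_Y$ would require $|Y-X| \ge (|G_X| + |G_Y|)/|D|$. This ratio, and its barred counterpart, exceed 6 throughout the same range, which input 4 excludes. So $G_Y$ has the sign of $G_X$, and $\bar G_Y$ that of $\bar G_X$. The imaginary part of (\ref{eq:odd}) now gives
\beq \label{eq:area}
2d\sin\gamma\;{\rm Re}(b_X + b_Y) = -\sigma\,{\cal S}~, \qquad {\cal S} \equiv |G_X| + |\bar G_X| + |G_Y| + |\bar G_Y|~.
\eeq
Only one sign $\sigma = \pm 1$ remains. The choice $\sigma = +1$ corresponds to $\cos\delta_c > 0$ in the notation of Ref.\ \cite{GR}.

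\section{$B \to \pi\pi$ and $B \to K\overline K$}

The term ${\rm Re}\,a_V$ in (\ref{eq:even}) contains the tree and rescattering parts of $X$ and $Y$. It is enhanced in $\Delta S = 0$ decays, where (\ref{eq:V0}) gives
\beq \label{eq:even0}
\xi^2\epsilon\,\langle D_0,V_0 \rangle = d\,|u_0|^2\,{\rm Re}\,a_V - \epsilon\,d\,(\cos\gamma + \epsilon\,\dew)\,{\rm Re}\,b_V~.
\eeq
Subtracting $k$ times (\ref{eq:even0}) from (\ref{eq:even}) removes it exactly:
\begin{gather}
\langle D,V \rangle - \kappa\,\langle D_0,V_0 \rangle = d\sin\gamma\;h(\gamma)\;{\rm Re}\,b_V~, \label{eq:elim} \\
h(\gamma) \equiv \frac{\cos\gamma - \dew + \epsilon k\,(\cos\gamma + \epsilon\,\dew)}{\sin\gamma}~.
\end{gather}

The $\pi\pi$ isospin relation gives $-2\langle D_0, A(\pi^+\pi^-)\rangle = \Sigma_d$. With (\ref{eq:part}) we then have
\beq
2\langle D_0, X_0 + Y_0 \rangle = \Sigma_d + \omega~, \qquad \omega \equiv 2\langle D_0,\, A(\ok K^+) + A(K^+K^-) \rangle~.
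\eeq
The Cauchy--Schwarz inequality bounds $\omega$ for any strong phases:
\beq \label{eq:om}
|\omega| \le \omega_{\rm max} \equiv 2|D_0|\left( [\hb(\ok K^+)]^{1/2} + [\hb(K^+K^-)]^{1/2} \right) = 8.7~.
\eeq
Adding (\ref{eq:elim}) for $V = X$ and $V = Y$, and using (\ref{eq:int}) and (\ref{eq:area}), we arrive at the sum rule
\beq \label{eq:sum}
\boxed{\;\Sigma_s = \kappa\,(\Sigma_d + \omega) - \sigma\,{\cal S}\,h(\gamma)\;}
\eeq
Under the inputs of Section II this is exact. Strong phases have been replaced by the areas ${\cal S}$, and the unknown $\omega$ is multiplied by $\kappa \simeq 0.05$.

Equation (\ref{eq:elim}) may also be applied to $X$ and $Y$ separately:
\begin{align}
2\hb(K^+\pi^0) - \hb(K^0\pi^+) &= |D|^2 + \kappa\,\omega_X - \sigma\,(|G_X| + |\bar G_X|)\,h~, \label{eq:ch} \\
\hb(K^+\pi^-) - 2\hb(K^0\pi^0) &= -|D|^2 + \kappa\,(\Sigma_d + \omega_Y) - \sigma\,(|G_Y| + |\bar G_Y|)\,h~. \label{eq:ne}
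\end{align}
Here $|\omega_X| \le 7.0$ and $|\omega_Y| \le 1.8$ are the two parts of (\ref{eq:om}). Equation (\ref{eq:ch}) is the charged-triangle construction \cite{NR,Neu,FJMV} in our variables.

A measurement of $B_s \to \ok\pi^0$ would remove the remainder from (\ref{eq:ne}) altogether. The amplitudes $Y_0$ and $Y_0 - D_0$ equal $-A(B_s \to K^-\pi^+)$ and $\s A(B_s \to \ok\pi^0)$, so that
\[
\Sigma_d + \omega_Y = |D_0|^2 + \hb(B_s \to K^-\pi^+) - 2\hb(B_s \to \ok\pi^0)~,
\]
with the $B_s$ rates rescaled to the $B^0$ lifetime.

\section{Limits on $\gamma$}

Following Ref.\ \cite{FJMV}, we take $\xi = 1.2 \pm 0.2$ and the symmetry-limit value $\dew = 0.68 \pm 0.05$. The estimated SU(3) correction factor $0.94 \pm 0.06$ \cite{Neu} turns the latter into $0.64 \pm 0.06$. We enlarge the error to $\pm 0.10$ to allow for $Q_{7,8}$ and for isospin breaking, since a 1\% leakage of the penguin into $D$ shifts $\dew$ by about 0.05. Unlike (\ref{eq:om}), these ranges are estimates and not bounds.

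Table \ref{tab:num} evaluates (\ref{eq:sum}). Each row follows from Eqs.\ (\ref{eq:F})--(\ref{eq:kap}) and Table \ref{tab:data}, and the limits below are found by interpolation. Above $70^\circ$ the term ${\cal S}|h|$ keeps growing and dominates, so there are no further solutions.

\begin{table}[h]
\caption{Terms in the sum rule for $\dew = 0.64$ and $\xi = 1.2$. The last two columns give its right-hand side at $\omega = 0$, to be compared with $\Sigma_s = 2.12 \pm 1.29$. \label{tab:num}}
\begin{center}
\begin{tabular}{c c r r c c r r} \hline
$\gamma$ & $|D|^2$ & ${\cal S}$ & $h$ & $\kappa\Sigma_d$ & $\kappa\omega_{\rm max}$ & $\sigma=+1$ & $\sigma=-1$ \\ \hline
$30^\circ$ & 0.215 & 7.53 & 0.479 & 0.26 & 0.19 & $-3.35$ & 3.88 \\
$35^\circ$ & 0.259 & 8.48 & 0.339 & 0.32 & 0.23 & $-2.56$ & 3.20 \\
$40^\circ$ & 0.309 & 9.45 & 0.223 & 0.38 & 0.27 & $-1.73$ & 2.49 \\
$45^\circ$ & 0.364 & 10.41 & 0.122 & 0.45 & 0.32 & $-0.82$ & 1.72 \\
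$50^\circ$ & 0.425 & 11.38 & 0.030 & 0.52 & 0.38 & 0.18 & 0.87 \\
$55^\circ$ & 0.492 & 12.34 & $-0.055$ & 0.60 & 0.43 & 1.29 & $-0.08$ \\
$60^\circ$ & 0.563 & 13.30 & $-0.137$ & 0.69 & 0.50 & 2.52 & $-1.13$ \\
$65^\circ$ & 0.639 & 14.24 & $-0.217$ & 0.79 & 0.56 & 3.88 & $-2.31$ \\
$70^\circ$ & 0.719 & 15.17 & $-0.297$ & 0.88 & 0.64 & 5.39 & $-3.62$ \\ \hline
\end{tabular}
\end{center}
\end{table}

For $\sigma = +1$, the sign expected in QCD factorization \cite{BBNS}, we find
\beq \label{eq:res}
\gamma = \left( 58 \pm 5_{\rm exp} \pm 2_{\omega} \pm 2_{\xi} \pm 6_{\dew} \right)^\circ~.
\eeq
The central value varies as $58.4^\circ - 62^\circ(\dew - 0.64)$. The more cautious 30\% uncertainty on $\dew$ used in Ref.\ \cite{FJMV} would thus double the last error. For $\sigma = -1$ the solution is $\gamma = (42^{+8}_{-9})^\circ$, with experimental errors only.

One may leave $\sigma$ free and let $\omega$ take any value allowed by (\ref{eq:om}). The $1\sigma$ range of $\Sigma_s$ then gives
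\beq \label{eq:free}
32^\circ \le \gamma \le 65^\circ \qquad (\dew = 0.64,~\xi = 1.2)~.
\eeq
The upper end becomes $71^\circ$ for $\dew = 0.54$. No strong phase has been restricted in obtaining this range.

Three further effects are small.

\begin{enumerate}
\item Varying the poorly known $K^0\pi^0$ asymmetry by $\pm 0.08$ changes ${\cal S}$ by at most 5\% and $\gamma$ by $0.3^\circ$.

\item Suppose $a_V$ and $b_V$ carry their own real breaking factors $\xi_a$ and $\xi_b$ in (\ref{eq:V0}). The derivation goes through with $\kappa \to \kappa\xi_a/\xi$ in the first term of (\ref{eq:sum}) and $\epsilon k \to \epsilon k\,\xi_a/\xi_b$ in $h$. A 50\% change in $\xi_a/\xi_b$, or a 20\% change in $\xi_a/\xi$, moves $\gamma$ by about $1^\circ$ or less. Large SU(3) breaking in the dominant penguin is therefore harmless.

\item The leading effect of an imaginary part of $\dew$ is to add $-2d\,{\rm Im}\,\dew\,{\rm Im}(b_X+b_Y)$ to $\Sigma_s$. By (\ref{eq:odd}) this is controlled by the measured asymmetries. For a phase of $7^\circ$, the extreme value considered in Ref.\ \cite{Neu}, it is about 0.1, or $0.4^\circ$ in $\gamma$.
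\end{enumerate}

Table \ref{tab:cmp} compares the sum rule with its two parts, using the same inputs. Each of the three listed errors is smaller than for the charged triangles. The charged and neutral results differ by about $1.6\sigma$, which reflects the familiar excess of $R_c$ over $R_n$.

\begin{table}[h]
\caption{Values of $\gamma$ and symmetrized errors, in degrees, for $\sigma = +1$ and $\dew = 0.64$. The last column is the sum in quadrature. The error from $\dew$ is additional in every case. \label{tab:cmp}}
\begin{center}
\begin{tabular}{l c c c c c} \hline
Relation & $\gamma$ & Experiment & Remainder & $\xi$ & Sum \\ \hline
Charged, Eq.\ (\ref{eq:ch}) & 66 & 6.0 & 2.9 & 3.4 & 7.5 \\
Neutral, Eq.\ (\ref{eq:ne}) & 49 & 9 & 0.8 & 0.3 & 9 \\
Sum rule, Eq.\ (\ref{eq:sum}) & 58 & 5.2 & 1.9 & 2.0 & 5.9 \\ \hline
\end{tabular}
\end{center}
\end{table}

The sum rule can also be read in reverse. With $\gamma = (64.6 \pm 2.8)^\circ$ from $B \to DK$, as quoted in Ref.\ \cite{BRV}, and $\sigma = +1$, it gives
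\beq
\dew = 0.54 \pm 0.10~,
\eeq
in agreement with the Standard Model estimate.

\section{Conclusions}

The difference between charged-kaon and neutral-kaon yields in $B \to K\pi$, corrected by a $\pi\pi$ term, equals a known function of $\gamma$ times the total area of four isospin triangles. This relation retains the rescattering and color-suppressed electroweak amplitudes omitted in Ref.\ \cite{GR}, and its remainder is bounded by measured rates. It replaces a one-sided limit with the value (\ref{eq:res}) and with the range (\ref{eq:free}), which is independent of the sign of the strong phase cosine. The earlier limit $\gamma \ge 60^\circ$ is not recovered once these amplitudes are allowed. Two direct CP asymmetries by themselves give the sharp bound (\ref{eq:sin}).

The total error in (\ref{eq:res}), about $9^\circ$, is comparable to that of the U-spin result $\gamma = (65^{+11}_{-7})^\circ$ \cite{FJV}, which needs both mixing phases and rests on different hadronic input. It is larger than the errors from $B \to DK$ and from the isospin analysis of $\alpha$. Better measurements of the $K^0\pi^0$ and $K^+\pi^0$ rates would reduce the experimental part. The main theoretical limitation that remains is the knowledge of $\dew$.

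\end{document}
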